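\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\CJ{\mathcal{J}}
\def\CL{\mathcal{L}}
\def\CN{\mathcal{N}}
\def\CW{\mathcal{W}}
\def\CY{\mathcal{Y}}
\def\CE{\mathcal{E}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\a{\alpha}
\def\om{\omega}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Self-similar cooling of inelastic Maxwell mixtures]{Self-similar cooling and the Ernst--Brito conjecture for mixtures of inelastic Maxwell gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the space-homogeneous Boltzmann system for a mixture of inelastic Maxwell gases in dimension $d\ge2$. For a single species, finite-energy solutions rescaled by the thermal speed are known to approach a universal profile with algebraic tails, as conjectured by Ernst and Brito. We prove that the same holds for a mixture whose species have a common mean velocity if and only if an explicit spectral inequality is satisfied. The inequality can fail, for instance when a dilute heavy species is added to a gas. In that case no homogeneous cooling state of finite energy exists, but solutions still converge, on a smaller scale, to a universal profile of infinite energy. We find the exact tails of the profile in all cases. We also show that a slowly relaxing relative motion of the species leads to an anisotropic self-similar limit.
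\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behaviour of a freely cooling mixture of $N$ granular gases with Maxwell-type interactions. The velocity distributions $f_1(t),\dots,f_N(t)$ of the species are probability measures on $\R^d$ that solve
\begin{equation}\label{eq}
\partial_t f_i+\om_i f_i=\sum_{j=1}^N\om_{ij}\,Q^+_{ij}(f_i,f_j),\qquad \om_i:=\sum_{j=1}^N\om_{ij}.
\end{equation}
Here $\om_{ij}$ is the rate at which a particle of species $i$ collides with particles of species $j$. The gain term is given, for bounded continuous $\psi$, by
\[
\int\psi\,dQ^+_{ij}(f,g)=\iiint\psi\big(v-a_{ij}((v-v_*)\cdot n)n\big)\,
b\Big(\tfrac{v-v_*}{|v-v_*|}\cdot n\Big)\,dn\,f(dv)\,g(dv_*),
\]
where $n$ ranges over the unit sphere and
\[
a_{ij}:=(1+e_{ij})\frac{m_j}{m_i+m_j}\in(0,2).
\]
The $m_i$ are the masses and the $e_{ij}$ are the coefficients of restitution. In the physical literature the kernel $b$ is usually constant. A common time-dependent factor in the rates only changes the clock, so we omit it.

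For $N=1$ this is the inelastic Maxwell model \cite{BCaG}. Ernst and Brito \cite{EB} conjectured that its solutions, rescaled by the thermal speed, approach a universal profile with an algebraic tail; see also \cite{KB}. The corresponding self-similar solution is called the \emph{homogeneous cooling state}. The conjecture was proved by Bobylev, Cercignani and Toscani \cite{BC,BCT}, and the theory was extended to general scalar models in \cite{BCG}. Probabilistic treatments of scalar models were developed in \cite{BL,BLM,BBM,BDM,BKM}. In particular, \cite{BBM} and \cite{BKM} treat the regimes at and beyond the minimum of the spectral function.

Much less is known for $N\ge2$. Marconi and Puglisi \cite{MP} asked whether a binary mixture has scaling solutions. They studied the question in dimension one by formal expansions and simulations, which indicated algebraic tails with an exponent depending on the parameters. The cooling state is the reference state in the computation of transport coefficients \cite{GA,GKT}, where it is accessed through its moments. Ben-Naim and Krapivsky \cite{BK} found that an impurity decouples from the gas above a critical mass. Garz\'o and Trizac \cite{GT} showed that a species of vanishing concentration can carry a finite fraction of the energy. On the rigorous side, \cite{BG} treats an elastic mixture with a cold background, which reduces to one scalar equation, and \cite{RT} establishes the Cauchy theory and a Haff law for inelastic mixtures. To our knowledge, the existence and attractivity of the cooling state for \eqref{eq} have remained open.

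We settle this problem for arbitrary masses, concentrations, rates and coefficients of restitution. The answer is expressed through the Perron root $\Lambda(p)$ of an explicit $N\times N$ matrix. In short, Theorems \ref{T1}, \ref{T2} and \ref{T3} say the following.

\emph{Let the species have finite energy and zero mean velocity, and not all be at rest. Then the solution, suitably rescaled, converges to an isotropic self-similar profile that depends only on the mixture. If $2\Lambda'(2)<\Lambda(2)$, the scale is the thermal speed and the profile is the unique homogeneous cooling state. If $2\Lambda'(2)\ge\Lambda(2)$, the scale is negligible compared with the thermal speed, the profile has infinite energy, and no homogeneous cooling state exists.}

The second alternative never occurs for one species. For a binary mixture with one dilute species it occurs precisely in the decoupled phase of \cite{BK,GT}, apart from the threshold itself; see Corollary \ref{tracer}. We also treat species with different mean velocities, with the exception of one resonant case.

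The main difficulty lies in the second alternative. The scalar result of \cite{BKM} rests on the convergence of the extremal process of a single-type branching random walk. A multitype version is available for branching Brownian motion \cite{HRS}, but our walk has jumps and its particles also carry a direction. We use instead two maximum principles for the logarithmic derivative of a reference solution, followed by a Liouville theorem. This covers all regimes at once.

Section \ref{S2} introduces the probabilistic representation and the spectral function. The results are stated in Section \ref{S3}. Sections \ref{S4}--\ref{S6} prove the convergence theorem, and Sections \ref{S7} and \ref{S8} prove the remaining statements. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminary results}\label{S2}

We work under the following hypothesis.

\medskip
\noindent{\bf Assumption $(H_0)$:} {\it $d\ge2$, $m_i>0$, and the numbers $e_{ij}=e_{ji}\in[0,1]$ are not all equal to $1$. The rates $\om_{ij}$ are positive and $\pi_i\om_{ij}=\pi_j\om_{ji}$ for some concentrations $\pi_i>0$ with sum $1$. The kernel $b$ is even, positive almost everywhere, and $\int b(n'\cdot n)\,dn=1$ for unit vectors $n'$.}
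\medskip

For any initial probability measures, \eqref{eq} has a unique solution, by Picard iteration in total variation. We write $V_i(t)$ for a random vector with law $f_i(t)$, and put
\[
u_i(t):=\E V_i(t),\qquad \CE(t):=\sum_i\pi_im_i\,\E|V_i(t)|^2 .
\]
A solution is \emph{admissible} if $0<\CE(0)<\infty$ and $\sum_i\pi_im_iu_i(0)=0$. The last condition only fixes the frame of reference. The letter $C$ denotes positive finite constants, and $\asymp$ denotes two-sided bounds up to such constants.

\subsection{Probabilistic representation of the solution}
For $k\ne0$ put $\hat k=k/|k|$, $k_-=a_{ij}(k\cdot n)n$ and $k_+=k-k_-$. For a family $\psi=(\psi_i)$ of functions of $k$, write $\psi_+=\psi_i(k_+)$ and $\psi_-=\psi_j(k_-)$. Define
\[
\CJ[\,\cdot\,]_i(k):=\sum_j\om_{ij}\int(\,\cdot\,)\,b(\hat k\cdot n)\,dn,\qquad
\CL\psi:=\CJ[\psi_++\psi_-]-\om\psi,
\]
where $(\om\psi)_i=\om_i\psi_i$. By Bobylev's identity (use the reflection that exchanges the directions of $k$ and $v-v_*$), the characteristic functions $\vp_i(t,k)=\E e^{\ii k\cdot V_i(t)}$ solve
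\begin{equation}\label{F}
\partial_t\vp+\om\vp=\CJ[\vp_+\vp_-].
\end{equation}
If $n$ has density $b(\hat k\cdot n)$, then $\xi:=(\hat k\cdot n)^2$ has an a.e.\ positive density on $(0,1)$ that does not depend on $k$. The ratios $L=L_{ij}=|k_+|/|k|$ and $R=R_{ij}=|k_-|/|k|$ satisfy $L^2=1-a_{ij}(2-a_{ij})\xi$ and $R^2=a_{ij}^2\xi$. Hence, almost surely,
\begin{equation}\label{LR}
0<L<1,\quad 0<R<2,\quad L+R\ge1,\quad
\frac{L^2}{m_i}+\frac{R^2}{m_j}=\frac{1-a_{ij}(1-e_{ij})\xi}{m_i}.
\end{equation}

We use a multitype form of the representation in \cite{BLM,BBM}. Start from one particle of type $i$ and label $k$. A particle of type $i$ and label $k$ splits at rate $\om_{ij}b(\hat k\cdot n)\,dn$ into a particle $(i,k_+)$ and a particle $(j,k_-)$, independently of the others. Let $\CN_t$ be the set of particles at time $t$, and let $\tau_z$ and $K_z$ be their types and labels. Conditioning on the first split shows that the unique solution of \eqref{F} bounded by $1$ is
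\begin{equation}\label{rep}
\vp_i(t,k)=\E\prod_{z\in\CN_t}\vp_{\tau_z}(0,K_z).
\end{equation}
In particular, for two such solutions, an inequality $|\vp|\le\tilde\vp$ at time $0$ persists. Moreover,
\begin{equation}\label{S}
k\cdot V_i(t)\overset{d}{=}S_t:=\sum_{z\in\CN_t}K_z\cdot X_z,
\end{equation}
where, given the branching process, the $X_z$ are independent with laws $f_{\tau_z}(0)$. By \eqref{LR}, the sum $\sum_z|K_z|^2/m_{\tau_z}$ is non-increasing in time. Therefore
\begin{equation}\label{Y}
\CY_t:=\sum_{z\in\CN_t}|K_z|^2\quad\text{satisfies}\quad \CY_t\le C\,\CY_s\quad(s\le t).
\end{equation}

\subsection{The spectral function}
Define the matrix
\[
A(p)_{ij}:=\om_{ij}\E R_{ij}^p+\delta_{ij}\sum_l\om_{il}\big(\E L_{il}^p-1\big).
\]
It is continuous on $[0,\infty)$ and holomorphic for $\re p>0$. For real $p\geq0$, let $\Lambda(p)$ be its Perron root. Let $h(p)$ and $h^*(p)$ be positive right and left eigenvectors, with $h_1=1$ and $h^*\cdot h=1$. These objects are analytic near $(0,\infty)$. Since $\CL(y|k|^p)=A(p)y\,|k|^p$ for $y\in\mathbb C^N$,
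\begin{equation}\label{m2o}
\E\sum_{z\in\CN_t}h_{\tau_z}(p)|K_z|^p=e^{\Lambda(p)t}h_i(p)|k|^p .
\end{equation}
As in \cite{BCG}, we call $\Lambda(p)/p$ the \emph{spectral function}.

\begin{lemma}\label{spec}
\begin{itemize}
\item[(i)] $\Lambda(0)>0>\Lambda(2)$, $\Lambda''>0$ on $(0,\infty)$, and $\om_i+\Lambda(p)>0$ for all $i$ and $p$.
\item[(ii)] There is $p_*>1$ such that $\Lambda(p)/p$ is strictly decreasing on $(0,p_*]$ and strictly increasing on $[p_*,\infty)$. One has $p_*>2$ if and only if $2\Lambda'(2)<\Lambda(2)$. In that case there is a unique $\gamma>2$ with $\Lambda(\gamma)/\gamma=\Lambda(2)/2$.
\item[(iii)] Let $p>0$ and $c=\Lambda(p)/p$. Then $A(\zeta)-c\zeta$ is invertible for $\re\zeta=p$, $\zeta\ne p$. Near $\zeta=p$,
\begin{equation}\label{res}
(A(\zeta)-c\zeta)^{-1}=\frac{h(\zeta)h^*(\zeta)^{T}}{\Lambda(\zeta)-c\zeta}+\text{a holomorphic function}.
\end{equation}
\end{itemize}
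\end{lemma}

From now on,
\[
\a:=\min\{2,p_*\}\in(1,2],\qquad c:=\Lambda(\a)/\a<0 .
\]

\subsection{Mean velocities}
The means solve $\dot u=-Bu$, where $(Bu)_i=\E[\xi]\sum_j\om_{ij}a_{ij}(u_i-u_j)$. The matrix $B$ is symmetric and non-negative for the weights $\pi_im_i$, and its kernel consists of the constants. So for an admissible solution there are two possibilities. Either $u\equiv0$, and we put $\kappa:=\infty$. Or there is a positive eigenvalue $\kappa$ of $B$ such that
\[
e^{\kappa t}u(t)\to\bar u\ne0,\qquad B\bar u=\kappa\bar u .
\]

Let $\dot y=-By$ and fix $t$. Then
\begin{equation}\label{M}
M_s:=\sum_{z\in\CN_s}K_z\cdot y_{\tau_z}(t-s),\qquad0\le s\le t,
\end{equation}
is a square-integrable martingale. Indeed, a split changes it by $k_-\cdot(y_j-y_i)$, and $\CJ[k_-\cdot(y_j-y_i)]_i=k\cdot\dot y_i$. Its predictable quadratic variation is continuous and is at most $C\int_0^t|y(t-s)|^2\CY_s\,ds$. Thus, if $|y(s)|\le Ce^{-\nu s}$ with $\nu>0$, then \eqref{Y} gives, for each $T>0$,
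\begin{equation}\label{QV}
\langle M\rangle_t\le C_T\sum_{0\le l\le t/T}e^{-2\nu lT}\,\CY_{\max\{t-lT-T,0\}} .
\end{equation}
For $y=u$ we have $M_0=k\cdot u_i(t)$. In this case, given the branching process, $S_t-M_t$ is centred with variance at most $C\CY_t$.

\subsection{A Tauberian lemma}
The next statement is a consequence of Delange's theorem \cite{De}.

\begin{lemma}\label{taub}
Let $G\ge0$ be measurable and locally bounded on $[1,\infty)$, and either non-increasing or regularly varying at infinity. Suppose that $\int_1^\infty G(r)r^{\zeta-1}dr$ converges for $\re\zeta<\beta$. Suppose also that it extends holomorphically to each point of the line $\re\zeta=\beta$, except for a pole at $\beta$ with leading term $C_0(\beta-\zeta)^{-m}$. Then, as $r\to\infty$,
\[
G(r)\sim \frac{C_0}{(m-1)!}\,r^{-\beta}(\log r)^{m-1}.
\]
\end{lemma}

\section{Self-similar asymptotics}\label{S3}

\subsection{Statement of the convergence theorem}
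The first result needs no assumption beyond finite energy when the species have a common mean velocity, since then $\kappa=\infty$.

\begin{theorem}\label{T1}
Assume $(H_0)$. There are probability densities $F_1,\dots,F_N$ on $\R^d$, which are scale mixtures of centred isotropic Gaussians and depend only on the mixture, with the following properties.
\begin{itemize}
\item[(i)] The densities $e^{-dct}F_i(e^{-ct}v)$ solve \eqref{eq}.
\item[(ii)] For every admissible solution with $\kappa>-c$ there is a positive function $\ell$ such that, as $t\to\infty$,
\[
V_i(t)/\ell(t)\ \text{converges in law to }F_i\quad(i=1,\dots,N),
\]
and $\ell(t+s)/\ell(t)\to e^{cs}$ for every $s$.
\end{itemize}
\end{theorem}

\subsection{Tails of the profile and existence of the cooling state}
All species have the same tail exponent, and the ratios of their tails are given by a Perron vector.

\begin{theorem}\label{T2}
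There is $C_0\in(0,\infty)$ such that, for every $i$, as $|v|\to\infty$,
\[
F_i(v)\sim
\begin{cases}
C_0\,h_i(\gamma)\,|v|^{-d-\gamma}&\text{if }p_*>2,\\
C_0\,h_i(2)\,|v|^{-d-2}&\text{if }p_*=2,\\
C_0\,h_i(p_*)\,|v|^{-d-p_*}\log|v|&\text{if }p_*<2.
\end{cases}
\]
In particular, the profile has finite energy if and only if $p_*>2$.
\end{theorem}

A \emph{homogeneous cooling state} is an admissible solution with $u\equiv0$ such that $V_i(t)\overset{d}{=}\lambda(t)V_i(0)$ for all $i$ and some positive function $\lambda$. The next theorem decides the Ernst--Brito conjecture for \eqref{eq}.

\begin{theorem}\label{T3}
Assume $(H_0)$, and consider an admissible solution with $\kappa>-c$.
\begin{itemize}
\item[(i)] If $2\Lambda'(2)<\Lambda(2)$, a homogeneous cooling state exists and is unique up to dilation. Moreover $\CE(t)\asymp e^{\Lambda(2)t}$, and the laws of $V_i(t)/\sqrt{\CE(t)}$ converge, in the Wasserstein distance of order $2$, to the dilate of $(F_i)$ with unit energy.
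\item[(ii)] If $2\Lambda'(2)\ge\Lambda(2)$, no homogeneous cooling state exists, and for every $i$ the vector $V_i(t)/\sqrt{\CE(t)}$ tends to $0$ in probability.
\end{itemize}
\end{theorem}

Both cases occur in the simplest model, in which all pairs of particles collide at the same rate.

\begin{corollary}\label{tracer}
Let $N=2$ and $\om_{ij}=\pi_j$, and fix $d$, $b$, the masses and the coefficients of restitution as in $(H_0)$. For all sufficiently small $\pi_1>0$,
\[
p_*>2\ \text{ if }\ (1-a_{12})^2<\frac{1+e_{22}^2}{2},\qquad
p_*<2\ \text{ if }\ (1-a_{12})^2>\frac{1+e_{22}^2}{2}.
\]
\end{corollary}

\begin{example}\rm
The threshold in Corollary \ref{tracer} is the one found at the level of second moments in \cite{BK,GT}. If all $e_{ij}$ vanish, the second inequality reads $m_1/m_2>1+\sqrt2$. Thus an arbitrarily small admixture of grains three times heavier than the others destroys the cooling state, in every dimension $d\ge2$.
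\end{example}

\subsection{Species in slow relative motion}
When the mean velocities relax more slowly than $e^{ct}$, they determine the limit.

\begin{theorem}\label{T4}
Assume $(H_0)$, and consider an admissible solution with $\kappa<-c$. Then $e^{\kappa t}V_i(t)$ converges in law to a random vector $\bar V_i$ with mean $\bar u_i$. The laws of the $\bar V_i$ depend on the initial datum only through $\bar u$, and the laws of $e^{-\kappa t}\bar V_i$ solve \eqref{eq}.
\end{theorem}

\begin{example}\rm
Let $N=2$, $e_{11},e_{22}<1$ and $u_1(0)\ne u_2(0)$. Keep $\om_{11},\om_{22}$ fixed and let $\om_{12},\om_{21}\to0$. Then $\kappa\to0$, while $c\le\Lambda(2)/2$ stays bounded away from $0$. So weakly coupled species fall under Theorem \ref{T4}.
\end{example}

\begin{remark}\rm
We do not treat the resonant case $\kappa=-c$. It can arise only if the means differ and $-c$ is an eigenvalue of $B$. When $p_*\le2$, we do not identify the subexponential factor in $\ell(t)$.
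\end{remark}

\section{Estimates for a reference solution}\label{S4}

Fix $\eta\in(0,1)$. Let $U_i(t,|k|^2)$ be the solution of \eqref{F} with
\[
U_i(0,x)=1-\eta(1-e^{-x}),
\]
and put $w=1-U$. By \eqref{rep}, $U_i(t,x)=\E e^{-xZ_i(t)}$. Here $Z_i(t)=\sum_{z\in\CN_t}\epsilon_z|K_z|^2$, the initial label is a unit vector, and the $\epsilon_z$ are independent Bernoulli$(\eta)$ variables. By \eqref{Y}, $Z_i(t)\le C$.

For functions of $x$ we have $\psi_+=\psi_i(L^2x)$ and $\psi_-=\psi_j(R^2x)$. Put $D=x\partial_x$, so that $0\le Dw\le w$. Equation \eqref{F} becomes
\begin{equation}\label{w}
\partial_tw=\CL w-\CJ[w_+w_-].
\end{equation}
For a constant $\theta$, the function $q=\theta w-Dw$ therefore solves
\begin{equation}\label{q}
\partial_tq+\om q=\CJ[q_+U_-+q_-U_+]+\theta\,\CJ[w_+w_-].
\end{equation}
The goal of this section is to show that $Dw/w$ is close to $\a/2$ at the leading edge of $w$.

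\subsection{Compactness}
\begin{lemma}\label{harn}
For all $t\ge0$, $x,\lambda>0$ and $i,j$,
\begin{gather*}
\min\{1,\lambda\}\,w_i(t,x)\le w_i(t,\lambda x)\le\max\{1,\lambda\}\,w_i(t,x),\\
w_i\le Cw_j,\qquad|\partial_tw_i|\le Cw_i,\qquad \CJ[w_+w_-]_i\asymp w_i^2 .
\end{gather*}
\end{lemma}

\begin{proof}
The first line holds because $w_i(t,\cdot)$ is concave and increasing. Put $\Sigma=\sum_jw_j$. The first line and \eqref{w} give $|\partial_tw_i|\le C\Sigma$. They also give $\partial_tw_i+\om_iw_i\ge\CJ[w_-]_i\ge\Sigma/C$. Thus $\Sigma(t-s)\ge e^{-Cs}\Sigma(t)$, and Duhamel's formula yields
\[
w_i(t)\ge\Sigma(t)\Big(\frac{e^{-Ct}}N+\frac1C\int_0^te^{-Cs}ds\Big)\ge\frac{\Sigma(t)}{C'} .
\]
The remaining claims follow.
\end{proof}

Let $\CW$ be the set of non-zero limits of sequences $w(t_n+t,x_nx)$ with $t_n\to\infty$ and $x_n>0$. A \emph{tangent} is a limit
\[
H(t,x)=\lim_n\frac{w^n(t_n+t,x_nx)}{w^n_1(t_n,x_n)},\qquad w^n_1(t_n,x_n)\to0,
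\]
where either $w^n\in\CW$, or $w^n=w$ and $t_n\to\infty$.

By Lemma \ref{harn}, every such sequence has a subsequence converging locally uniformly on $\R\times(0,\infty)$. The function $w(t,\cdot)$ is holomorphic for $\re x>0$, with $|w(t,x)|\le4w(t,|x|)$. By Montel's theorem the limits have the same property, and the derivatives $D$ converge. By \eqref{w} and dominated convergence, the time derivatives converge as well.

Consequently, the elements of $\CW$ are positive and satisfy \eqref{w}, \eqref{q} and Lemma \ref{harn} for all real $t$. The set $\CW\cup\{0\}$ is compact and invariant under time shifts and dilations. Tangents are positive, have comparable components, and solve $\partial_tH=\CL H$.

\begin{lemma}\label{rigid}
Let $H$ be a tangent and $p\in[0,2]$. Suppose that $\frac p2H-DH$ is everywhere non-negative or everywhere non-positive, and that its $i$-th component vanishes at $(t_0,x_0)$. Then, for $t\le t_0$, $H$ is a multiple of $h(p)e^{\Lambda(p)t}x^{p/2}$.
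\end{lemma}

\begin{proof}
The function $G=|\frac p2H-DH|$ solves $\partial_tG+\om G=\CJ[G_++G_-]$. Hence $e^{\om_it}G_i(t,x_0)$ is non-decreasing, and so it vanishes for $t\le t_0$. Therefore $\CJ[G_-]_i(t,x_0)=0$ for $t\le t_0$. Each $G_j(t,\cdot)$ then vanishes on an interval, and by analyticity it vanishes identically.

Thus $H=x^{p/2}y(t)$ for $t\le t_0$, with $y(t)=e^{sA(p)}y(t-s)$ for all $s>0$. The components of $y$ are positive and comparable. Letting $s\to\infty$, the Perron--Frobenius theorem shows that $y(t)$ is parallel to $h(p)$.
\end{proof}

\subsection{Two maximum principles}
Given $p\in[0,2]$ and $\sigma>0$, define
\[
\Psi_i:=\frac{h_i(\sigma p)}{h_i(p)^\sigma}\,w_i^\sigma .
\]
Lemma \ref{harn} gives $|\partial_t\Psi-\CL\Psi|\le C\Psi$. Suppose that a sequence of points defines a tangent equal to a multiple of $h(p)e^{\Lambda(p)t}x^{p/2}$ for $t\le0$. Then, along that sequence, dominated convergence gives
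\begin{equation}\label{bracket}
\frac{\partial_t\Psi_i-(\CL\Psi)_i}{\Psi_i}\longrightarrow\sigma\Lambda(p)-\Lambda(\sigma p).
\end{equation}
In the next lemma we compare the steepness of $w$ with a power of its size. A Lyapunov function in the same spirit was used by Bramson and Zeitouni \cite{BZ} to prove tightness for scalar recursions.

\begin{lemma}\label{lower}
Let $\theta_*:=\lim_{\eps\downarrow0}\inf\{Dw_i/w_i(t,x): t\ge0,\ x>0,\ i,\ w_i(t,x)\le\eps\}$. Then $\theta_*\ge\a/2$.
\end{lemma}

\begin{proof}
We first record what happens for $t$ in a bounded interval $[0,T]$. Since $Z_i(t)\le C$, we have $w-Dw\le Cx^2$. Also $w_i(t,x)\ge e^{-\om_iT}\eta(1-e^{-x})$. Hence $Dw/w\to1$ as $x\to0$, uniformly on $[0,T]$, and $w$ can tend to $0$ only if $x$ does. Moreover, $w_i(t,x)\uparrow\P(Z_i(t)>0)\ge\eta$ as $x\to\infty$. So $w\ge\eta/2$ on $[0,T]$ for all large $x$.

Suppose that $p:=2\theta_*<\a$. Choose $\sigma\in(1,2)$ with $\sigma p<\a$. By Lemma \ref{spec}, $\sigma\Lambda(p)-\Lambda(\sigma p)>0$; this includes the case $p=0$.

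For $\theta\in(\theta_*,1)$ put $q=\theta w-Dw$. Let $\mu(\theta,T)$ be the supremum of $q_i/\Psi_i$ over $t\le T$, $x>0$ and $i$. By the definition of $\theta_*$, $\mu(\theta,T)\to\infty$ as $T\to\infty$. On $[0,T]$ the ratio is negative for small $x$, and for large $x$ it is bounded by a constant independent of $T$. So the supremum is attained when $T$ is large.

Choose $\theta_n\downarrow\theta_*$ and $T_n$ such that $\mu_n:=\mu(\theta_n,T_n)\ge n$ is attained at a point $(t_n,x_n)$. We may assume that the index $i$ is fixed. At these points $w_i\to0$, because $q_i/\Psi_i\le Cw_i^{1-\sigma}$. Also $Dw_i/w_i\le\theta_n$, and therefore $Dw_i/w_i\to\theta_*<1$. By the first paragraph, $t_n\to\infty$.

Along a subsequence we obtain a tangent with $DH\ge\theta_*H$, with equality for the $i$-th component at $(0,1)$. By Lemma \ref{rigid}, \eqref{bracket} holds.

Now $q\le\mu_n\Psi$ for $t\le T_n$, with equality at the maximum point. Hence $\partial_t(q-\mu_n\Psi)_i\ge0$ there. Since $0\le U\le1$, equation \eqref{q} gives, at that point,
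\[
0\le\mu_n(\CL\Psi-\partial_t\Psi)_i+Cw_i^2 .
\]
Divide by $\mu_n\Psi_i$ and recall that $\sigma<2$. In the limit we get $\Lambda(\sigma p)-\sigma\Lambda(p)\ge0$, a contradiction.
\end{proof}

The lower bound of Lemma \ref{lower} passes to the elements of $\CW$, uniformly. Since $\a>1$, we can fix $\delta\in(0,\eta)$ such that $Dw_i\ge w_i/2$ wherever $w_i\le2\delta$. Then $w$ and all elements of $\CW$ satisfy
\begin{equation}\label{potter}
w_i(t,\lambda x)\le\lambda^{1/2}w_i(t,x)\qquad\text{if }\lambda\le1\text{ and }w_i(t,x)\le\delta .
\end{equation}

\begin{lemma}\label{upper}
Every $w\in\CW$ satisfies $Dw\le\frac\a2w$.
\end{lemma}

\begin{proof}
Let $\theta^*\le1$ be the supremum of $Dw_i/w_i$ over $\CW$, all indices and all points. Suppose that $p:=2\theta^*>\a$. Then $\a=p_*$. Choose $\sigma\in(0,1)$ with $\sigma p>p_*$. By Lemma \ref{spec}, $\sigma\Lambda(p)-\Lambda(\sigma p)>0$.

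For $\eps>0$ let $\mu_\eps$ be the infimum of
\[
\frac{\theta^*w_i-Dw_i+\eps\Psi_i}{w_i}
\]
over the same set. Then $\mu_\eps\to0$ as $\eps\to0$. By invariance it suffices to consider the point $(0,1)$. Since $\Psi_i/w_i\to\infty$ as $w_i\to0$, compactness shows that the infimum is attained by some $w\in\CW$ and some $i$.

Put $\theta=\theta^*-\mu_\eps$, which exceeds $\theta^*/2$ for small $\eps$, and put $q=\theta w-Dw$. Then $q\ge-\eps\Psi$ everywhere, with equality at the minimum point. Hence $\partial_t(q+\eps\Psi)_i=0$ there. By \eqref{q} and Lemma \ref{harn}, at that point
\begin{equation}\label{touch}
0\ge\eps(\partial_t\Psi-\CL\Psi)_i+w_i^2/C .
\end{equation}
It follows that $w_i^2\le C\eps\Psi_i\le C\mu_\eps w_i$. So $w_i\to0$ at the minimum points as $\eps\to0$. At these points we also have $0\le\theta^*-Dw_i/w_i\le\mu_\eps$.

Along a sequence $\eps\to0$ we therefore obtain a tangent to which Lemma \ref{rigid} applies. Divide \eqref{touch} by $\eps\Psi_i$ and use \eqref{bracket}. This gives $\sigma\Lambda(p)-\Lambda(\sigma p)\le0$, a contradiction.
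\end{proof}

By Lemmas \ref{lower} and \ref{upper}, a tangent obtained from elements of $\CW$ satisfies $DH=\frac\a2H$. By Lemma \ref{rigid}, it is a multiple of
\begin{equation}\label{H0}
H^0_i(t,x):=h_i(\a)\,e^{\a ct}x^{\a/2}.
\end{equation}

\section{Classification of the limits}\label{S5}

We call $(\vp,w)$ a \emph{dominated pair} if the following conditions hold.
\begin{itemize}
\item $w\in\CW$ for some $\eta$, and $\inf w=0$.
\item $\vp$ is a family of characteristic functions solving \eqref{F} for all $t\in\R$.
\item For some $C$ and all $i$, $t$ and $k\neq0$,
\begin{equation}\label{dom}
|\vp_i(t,k)|\le1-w_i(t,|k|^2),\qquad|1-\vp_i(t,k)|\le Cw_i(t,|k|^2).
\end{equation}
\end{itemize}
If $w\in\CW$ and $\inf w=0$, then \eqref{potter} and Lemma \ref{harn} give $w(t,0+)=0$ for all $t$. By the continuity theorem, $1-w_i(t,\cdot)$ is the Laplace transform of a probability measure. So $(1-w(t,|k|^2),w)$ is a dominated pair.

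\begin{proposition}\label{class}
There are a.s.\ positive random variables $W_i$ such that, with $\Phi_i(r):=\E e^{-r^2W_i}$, every dominated pair satisfies
\[
\vp_i(t,k)=\Phi_i(\lambda e^{ct}|k|)
\]
for some $\lambda>0$. The family $\Phi_i(e^{ct}|k|)$ solves \eqref{F}, and $1-\Phi_i$ is regularly varying at $0$ with index $\a$.
\end{proposition}

We need two lemmas. In the first, and below, $w$ is evaluated at $(t,|k|^2)$.

\begin{lemma}\label{uniq}
Let $(\vp,w)$ and $(\tilde\vp,\tilde w)$ be dominated pairs with $w\asymp\tilde w$. If $|\vp_i-\tilde\vp_i|/w_i\to0$ uniformly as $w_i\to0$, then $\vp=\tilde\vp$.
\end{lemma}

\begin{proof}
Put $\bar w=(w+\tilde w)/2$ and $\rho=\sup|\vp_i-\tilde\vp_i|/\bar w_i$, which is finite by \eqref{dom}. We have
\[
\vp_+\vp_--\tilde\vp_+\tilde\vp_-=\tfrac12(\vp-\tilde\vp)_+(\vp+\tilde\vp)_-+\tfrac12(\vp-\tilde\vp)_-(\vp+\tilde\vp)_+ .
\]
By \eqref{dom}, the modulus of this expression is at most $\rho(\bar w_++\bar w_--2\bar w_+\bar w_-)$, which equals
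\[
\frac\rho2\Big[(w_++w_--w_+w_-)+(\tilde w_++\tilde w_--\tilde w_+\tilde w_-)-w_+\tilde w_--\tilde w_+w_-\Big].
\]
A bounded solution of \eqref{F} on $\R$ satisfies
\begin{equation}\label{duh}
\vp_i(t)=\int_0^\infty e^{-\om_is}\,\CJ[\vp_+\vp_-]_i(t-s)\,ds .
\end{equation}
Apply this to $\vp$, $\tilde\vp$, $1-w$ and $1-\tilde w$. With Lemma \ref{harn} we obtain
\[
|\vp_i-\tilde\vp_i|\le\rho\Big(\bar w_i-\frac12\int_0^1e^{-\om_is}\CJ[w_+\tilde w_-]_i(t-s)\,ds\Big)\le\rho\,\bar w_i\Big(1-\frac{\bar w_i}C\Big).
\]
If $\rho>0$, the supremum can thus be approached only as $\bar w_i\to0$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{liou}
Let $(\vp,w)$ be a dominated pair, put $g=1-\vp$, and suppose that $w_1(t_n,r_n^2)\to0$. Along a subsequence, $g(t_n+t,r_nk)/w_1(t_n,r_n^2)$ converges, locally uniformly in $t$ and $k\ne0$, to a non-zero multiple of $H^0(t,|k|^2)$.
\end{lemma}

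\begin{proof}
The Cauchy--Schwarz inequality for the covariance of $e^{\ii k\cdot V}$ and $e^{-\ii k'\cdot V}$ gives
\begin{equation}\label{mod}
|g_i(t,k+k')-g_i(t,k)|\le|g_i(t,k')|+2\sqrt{|g_i(t,k)|\,|g_i(t,k')|}.
\end{equation}
By \eqref{dom} and \eqref{potter}, the normalized functions are therefore locally equicontinuous in $k$. They are locally equicontinuous in $t$ because $|\partial_tg|\le Cw$. Any limit $G$ solves $\partial_tG=\CL G$ and satisfies \eqref{mod}. Since $w\le|g|\le Cw$, it also satisfies $H^0\le|G|\le CH^0$.

It remains to prove a Liouville theorem, for which we follow the argument of Choquet and Deny \cite{CD}. Let $\mathcal R$ be the set of ratios $\rho=G/H^0$, where $G$ is any continuous solution of $\partial_tG=\CL G$ satisfying \eqref{mod} and $|G|\le CH^0$, with $C$ fixed. The set $\mathcal R$ is compact under locally uniform convergence. It is invariant under time shifts, dilations, and multiplication by complex numbers of modulus one.

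Since $\om_i+\a c>0$, each $\rho\in\mathcal R$ satisfies
\[
\rho_i(t,k)=\int_0^\infty e^{-(\om_i+\a c)s}\,\CJ\Big[L^\a\rho_++R^\a\frac{h_j(\a)}{h_i(\a)}\rho_-\Big]_i(t-s,k)\,ds .
\]
Constants satisfy this identity too, so it is a mean value property. Suppose a real continuous function with this property attains its supremum at $(i,t,k)$. Then it also attains it at
\begin{equation}\label{step}
(j,\,t-s,\,a_{ij}(k\cdot n)n)\qquad\text{for all }j,\ s\ge0\text{ and }k\cdot n\ne0 .
\end{equation}
Take two such steps with $j=i$, the second in the direction $\hat k$. They reach $(i,t-s,\lambda k)$ for every $s\ge0$ and $0<\lambda\le a_{ii}^2$.

Fix $s\ge0$ and $\lambda\le1$. Let $\mu$ be the supremum of $\re[\rho_i(t-s,\lambda k)-\rho_i(t,k)]$ over $\mathcal R$ and all $(i,t,k)$. By invariance and compactness it is attained. The difference has the mean value property, so it also equals $\mu$ at $(i,t-ls,\lambda^la_{ii}^2k)$ for $l=0,1,2,\dots$. Summing over $l$ and using the boundedness of $\rho$ gives $\mu\le0$.

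Multiplying $\rho$ by $-1$ and $\pm\ii$, we conclude that $\rho_i(t,k)$ depends only on $i$ and $\hat k$. Its real and imaginary parts therefore attain their maxima. By \eqref{step}, the set of maximum points is stable under $(i,\hat k)\mapsto(j,n)$ whenever $\hat k\cdot n>0$. Hence $\rho$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{class}]
\underline{Step 1: self-similarity.} Let $(\vp,w)$ be a dominated pair, let $s\in\R$, and let $O$ be an orthogonal matrix. Put
\[
\tilde\vp(t,k)=\vp(t+s,e^{-cs}Ok),\qquad\tilde w(t,x)=w(t+s,e^{-2cs}x).
\]
This is a dominated pair, and $\tilde w\asymp w$ by Lemma \ref{harn}. The transformation leaves $H^0$ unchanged. So Lemma \ref{liou} shows that $|\vp_i-\tilde\vp_i|/w_i\to0$ uniformly as $w_i\to0$, and Lemma \ref{uniq} gives $\vp=\tilde\vp$.

Hence $1-\vp_i(t,k)=G_i(e^{ct}|k|)$ with $G_i$ real, and $G_i(r)\asymp w_i(0,r^2)$. By Lemma \ref{liou}, $G_i$ is regularly varying at $0$ with index $\a$.

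\underline{Step 2: behaviour at the origin.} We use the Tauberian method of Carr and Chmaj \cite{CC}. The transform $\hat G(\zeta)=\int_0^\infty G(r)r^{-\zeta-1}dr$ converges for $0<\re\zeta<\a$. The function $P=\CJ[G_+G_-]$ is positive and $P_i\le CG_i^2$. So its transform $\hat P$ is holomorphic for $0<\re\zeta<2\a$, and $\hat P(\a)>0$.

Equation \eqref{F} says that $G(e^{ct}r)-G(r)=\int_0^t(\CL G-P)(e^{cs}r)\,ds$. Taking transforms, we get
\[
(A(\zeta)-c\zeta)\,\hat G(\zeta)=\hat P(\zeta).
\]
By Lemma \ref{spec}, $\Lambda(\zeta)-c\zeta$ has a zero of order $m$ at $\a$, where $m=1$ if $p_*>2$ and $m=2$ otherwise. By \eqref{res}, $\hat G$ has a pole of order $m$ at $\a$, with leading coefficient parallel to $h(\a)$. It has no other singularity on $\re\zeta=\a$. Lemma \ref{taub}, applied to $G_i(1/r)$, yields a constant $C_G>0$ such that
\[
G_i(r)\sim C_G\,h_i(\a)\,r^\a\big(\log(1/r)\big)^{m-1}\qquad(r\to0).
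\]

\underline{Step 3: uniqueness.} Take two dominated pairs, and dilate one of them so that $C_G=C_{\tilde G}$. Then $G_i/\tilde G_i\to1$ at $0$. Away from $0$, both functions are bounded above and below. Since $w_i(t,|k|^2)\asymp G_i(e^{ct}|k|)$, and likewise for $\tilde w$, Lemma \ref{uniq} applies. So the two solutions coincide.

Finally, $\CW$ contains an element with $w_1(0,1)=\delta$, and $\inf w=0$ for this element by \eqref{potter}. Define $\Phi_i(r)=1-w_i(0,r^2)=\E e^{-r^2W_i}$. The numbers $\varpi_i=\P(W_i=0)=\Phi_i(\infty)$ are smaller than $1$. By \eqref{duh}, $\om_i\varpi_i=\varpi_i\sum_j\om_{ij}\varpi_j$. Hence they all vanish.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

Let $F_i$ be the density of $\sqrt{2W_i}\,\mathsf G$, where $\mathsf G$ is a standard Gaussian vector independent of $W_i$. Its characteristic function is $\Phi_i(|k|)$, so (i) follows from Proposition \ref{class}.

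For (ii), we show that the rescaled solution accumulates only at dominated pairs. If $u\equiv0$, we replace $\kappa$ by any finite number larger than $-c$.

\medskip
\underline{Step 1: the first bound in \eqref{dom}.} Fix $i$. By admissibility, there is $j$ such that $f_i(0)\otimes f_j(0)$ charges the set $\{v\ne v_*\}$. By Duhamel's formula, $f_i(1)\ge Q^+_{ij}(f_i(0),f_j(0))/C$.

For $v\ne v_*$, the measure $Q_{ij}^+(\delta_v,\delta_{v_*})$ is absolutely continuous with respect to the surface measure of a sphere. Since $d\ge2$, its Fourier transform vanishes at infinity. By dominated convergence, $\limsup_{|k|\to\infty}|\vp_i(1,k)|<1$.

Every characteristic function satisfies $1-|\vp(2k)|^2\le4(1-|\vp(k)|^2)$. Iterating, we get $1-|\vp_i(1,k)|\ge\eta\min\{1,|k|^2\}$ for some $\eta\in(0,1)$. We move the origin of time to $t=1$ and take the reference solution of Section \ref{S4} with this $\eta$. By \eqref{rep},
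\begin{equation}\label{b1}
|\vp_i(t,k)|\le1-w_i(t,|k|^2)\qquad(t\ge0).
\end{equation}

\underline{Step 2: the speed of the reference solution.} Define $\ell_0(t)$ by the equation $w_1(t,\ell_0(t)^{-2})=\delta$. By compactness and Proposition \ref{class},
\begin{equation}\label{refconv}
w_i\big(t+s,\,x/\ell_0(t)^2\big)\to1-\Phi_i(\lambda_0e^{cs}\sqrt x)\qquad(t\to\infty)
\end{equation}
locally uniformly, where $\lambda_0$ is determined by $1-\Phi_1(\lambda_0)=\delta$. Therefore $\ell_0(t+s)/\ell_0(t)\to e^{cs}$ locally uniformly in $s$, and $\log\ell_0(t)=ct+o(t)$.

Fix $c'\in(-\kappa,c)$. Since $\Phi_i(\infty)=0$, there is $T>0$ such that $w_i(T,e^{-2c'T})\ge\eta$ for all $i$. By concavity,
\[
w_i(T,x)\ge\eta\min\{1,e^{2c'T}x\}\ge w_i(0,e^{2c'T}x).
\]
By \eqref{rep} this inequality propagates:
\begin{equation}\label{speed}
w_i(t+T,x)\ge w_i(t,e^{2c'T}x)\qquad(t\ge0).
\end{equation}

\underline{Step 3: the second bound in \eqref{dom}.} We claim that
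\begin{equation}\label{b2}
\big|1-e^{-\ii k\cdot u_i(t)}\vp_i(t,k)\big|\le Cw_i(t,|k|^2).
\end{equation}
We may assume that $w_i(t,|k|^2)\le\delta$. Let $M$ be the martingale \eqref{M} for $y=u$. By \eqref{S}, the left-hand side of \eqref{b2} equals $|1-\E e^{\ii(S_t-M_0)}|$. Conditioning on the branching process gives
\[
\big|\E e^{\ii(S_t-M_0)}-\E e^{\ii(M_t-M_0)}\big|\le C\,\E\min\{1,\CY_t\}.
\]
Stopping $M$ when $\langle M\rangle$ reaches $1$ gives
\[
\big|1-\E e^{\ii(M_t-M_0)}\big|\le2\P(\langle M\rangle_t\ge1)+\tfrac12\E\min\{1,\langle M\rangle_t\}\le3\,\E\min\{1,\langle M\rangle_t\}.
\]
Next, $1-\eta(1-e^{-x})\le\exp(-\frac\eta2\min\{1,x\})$. Hence \eqref{rep} implies that $\E\min\{1,\lambda\CY_s\}\le Cw_i(s,\lambda|k|^2)$ for all $\lambda>0$ and $s\ge0$. By \eqref{QV} and Lemma \ref{harn}, the left-hand side of \eqref{b2} is thus at most
\[
C\sum_{0\le l\le t/T}w_i\big(t-lT,\,e^{-2\kappa lT}|k|^2\big).
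\]
By \eqref{speed} and \eqref{potter}, the $l$-th term is at most
\[
w_i\big(t,e^{-2(\kappa+c')lT}|k|^2\big)\le e^{-(\kappa+c')lT}w_i(t,|k|^2).
\]
Since $\kappa+c'>0$, this proves \eqref{b2}.

\medskip
\underline{Step 4: conclusion.} Let $t_n\to\infty$ and put $\vp^n(t,k)=\vp(t_n+t,k/\ell_0(t_n))$. Since $\kappa>-c$, we have $u(t_n+t)/\ell_0(t_n)\to0$. By \eqref{b2} and \eqref{refconv}, the laws corresponding to $\vp^n(t,\cdot)$ are tight for each $t$. Also, $\vp^n$ is uniformly Lipschitz in $t$. So a subsequence converges to a family of characteristic functions that solves \eqref{F} on $\R$.

By \eqref{b1} and \eqref{b2}, this limit forms a dominated pair with the limit in \eqref{refconv}. By Proposition \ref{class}, it equals $\Phi_i(\lambda e^{ct}|k|)$ for some $\lambda>0$, which may depend on the subsequence.

To remove this dependence, define $\ell(t)$ by
\[
\E\exp\big(-|V_1(t)|^2/\ell(t)^2\big)=\int e^{-|v|^2}F_1(v)\,dv .
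\]
The left-hand side is continuous and strictly increasing in $\ell(t)$. The subsequential convergence shows that the equation has a solution for all large $t$. It also shows that $\ell(t_n+s)/\ell_0(t_n)\to\lambda e^{cs}$ along each subsequence as above. So along each such subsequence $V_i(t_n)/\ell(t_n)$ converges in law to $F_i$, and $\ell(t_n+s)/\ell(t_n)\to e^{cs}$. This proves (ii). \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S7}

\begin{proof}[Proof of Theorem \ref{T2}]
We use the Mellin transform form of implicit renewal theory; compare \cite{Go}. Equation \eqref{duh} for $\Phi_i(e^{ct}|k|)$ means that
\[
W_i\overset{d}{=}e^{-2cT_i}(X+Y),\qquad X=L_{ij}^2W_i',\quad Y=R_{ij}^2W_j'' .
\]
Here $T_i$ is exponential with rate $\om_i$, and $j$ is chosen with probability $\om_{ij}/\om_i$. The variables $W_i'$ and $W_j''$ are copies of $W_i$ and $W_j$. Given $j$, the variables $T_i$, $\xi$, $W_i'$ and $W_j''$ are independent.

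Put $\mu_i(\zeta)=\E W_i^{\zeta/2}$ and $\beta=\sup\{p:\mu_i(p)<\infty\}$. By the identity above, $\beta$ does not depend on $i$. The regular variation of $1-\Phi_i$ gives $\beta\ge\a$. For $0<\re\zeta<\beta$, the identity yields
\begin{equation}\label{mom}
(c\zeta-A(\zeta))\mu(\zeta)=\varrho(\zeta),\qquad
\varrho_i(\zeta):=\sum_j\om_{ij}\E\big[(X+Y)^{\zeta/2}-X^{\zeta/2}-Y^{\zeta/2}\big].
\end{equation}
Let $p=\re\zeta/2$ and $\nu=\min\{1,p/2\}$. The expression in brackets has modulus at most $C(X^{p-\nu}Y^\nu+X^\nu Y^{p-\nu})$, locally uniformly in $\zeta$. By independence, $\varrho$ is holomorphic for $0<\re\zeta<\beta+1$. So \eqref{mom} continues $\mu$ meromorphically to that strip.

The components of $\varrho(p)$ are negative for $p<2$ and positive for $p>2$. Moreover $\varrho(2)=0$ and $\varrho'(2)>0$. We now use \eqref{res} in three cases.
\begin{itemize}
\item If $p_*<2$, then $c\zeta-\Lambda(\zeta)$ has a double zero at $p_*$, where $\varrho<0$. So $\mu$ has a double pole there, and $\beta=p_*$.
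\item If $p_*=2$, the double zero meets a simple zero of $h^*\cdot\varrho$. So $\mu$ has a simple pole at $\beta=2$.
\item If $p_*>2$, the simple zero of $c\zeta-\Lambda(\zeta)$ at $2$ is cancelled by $\varrho(2)=0$. For $2<p<\gamma$ the matrix $cp-A(p)$ is invertible, because $\Lambda(p)<cp$. By Landau's theorem, the Mellin transform of a positive measure is singular at its abscissa of convergence. Hence $\beta\ge\gamma$. At $\gamma$ the zero is simple and $\varrho>0$, so $\mu$ has a simple pole at $\beta=\gamma$.
\end{itemize}
In each case the leading coefficient is parallel to $h(\beta)$. Since $\Lambda(\beta)=c\beta$, Lemma \ref{spec}(iii) excludes other singularities on $\re\zeta=\beta$.

Finally, $F_i$ is radially decreasing and
\[
\int|v|^\zeta F_i(v)\,dv=\mu_i(\zeta)\,\E|\sqrt2\,\mathsf G|^\zeta .
\]
The last factor is holomorphic for $\re\zeta>0$ and positive at $\beta$. Lemma \ref{taub}, applied to $F_i$ as a function of $|v|$ and with $\beta+d$ in place of $\beta$, completes the proof.
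\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Theorem \ref{T1} applies to any homogeneous cooling state. By the convergence of types theorem, its initial datum is a dilate of $(F_i)$. Hence a cooling state exists exactly when $(F_i)$ has finite energy, and it is then unique up to dilation. By Theorem \ref{T2} and Lemma \ref{spec}, this happens exactly when $2\Lambda'(2)<\Lambda(2)$. In the opposite case, Fatou's lemma gives $\CE(t)/\ell(t)^2\to\infty$. This proves (ii).

Now let $p_*>2$, so that $2c=\Lambda(2)$. We keep the conventions of Section \ref{S6}. By \eqref{S}, \eqref{m2o} and \eqref{QV},
\[
\E(k\cdot V_i(t))^2\le(k\cdot u_i(t))^2+\E\langle M\rangle_t+C\,\E\CY_t\le C|k|^2e^{2ct}.
\]
Letting $k\to0$ in \eqref{b1} gives $\E(k\cdot V_i(t))^2\ge2|k|^2\,\E Z_i(t)\ge|k|^2e^{2ct}/C$. Hence $\CE(t)\asymp e^{2ct}$.

We next show that $e^{-2ct}|V_i(t)|^2$ is uniformly integrable. Write
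\[
g=1-\vp=g^{(1)}+g^{(2)}+r,\qquad g^{(1)}_i=-\ii k\cdot u_i(t),\quad g_i^{(2)}=\tfrac12\E(k\cdot V_i(t))^2 .
\]
Comparing the terms of order one and two in \eqref{F}, we find
\[
\partial_tr=\CL r-\CJ\big[g_+g_--g^{(1)}_+g^{(1)}_-\big].
\]
Put $y=e^{ct}|k|$ and fix $p\in(2,3)$ with $\Lambda(p)<cp$. We have $|g|+|g^{(1)}|\le Cy$ and $|g-g^{(1)}|\le C\min\{y,y^2\}$. So the source term is bounded by $Cy^p$. Also, for each $\eps>0$, $|r(0,k)|\le\eps|k|^2+C_\eps|k|^p$.

The semigroup $e^{t\CL}$ is positive. Thus Duhamel's formula and \eqref{m2o} give
\[
|r(t,k)|\le C\eps y^2+C_\eps y^p .
\]
On the other hand,
\[
-\re r_i(t,k)\ge\tfrac14\,\E\big[(k\cdot V_i(t))^2;\ |k\cdot V_i(t)|\ge4\big].
\]
Take $k$ along each coordinate axis, and let first $y\to0$ and then $\eps\to0$. This proves uniform integrability.

Thus the laws of $e^{-ct}V_i(t)$ are tight and do not accumulate at $\delta_0$. Theorem \ref{T1} then forces $\ell(t)\asymp e^{ct}$. Therefore $V_i(t)/\ell(t)$ converges together with its second moments, and (i) follows.
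\end{proof}

\section{Proofs of Corollary \ref{tracer} and Theorem \ref{T4}}\label{S8}

\begin{proof}[Proof of Corollary \ref{tracer}]
As $\pi_1\to0$, the matrix $A(p)$ tends to a triangular matrix with diagonal entries
\[
\lambda_1(p)=\E L_{12}^p-1,\qquad\lambda_2(p)=\E[L_{22}^p+R_{22}^p]-1 .
\]
Hence $\Lambda(p)\to\max\{\lambda_1(p),\lambda_2(p)\}$. A direct computation gives
\[
\lambda_1(2)-\lambda_2(2)=\E[\xi]\Big((1-a_{12})^2-\frac{1+e_{22}^2}2\Big).
\]

Suppose this number is positive. Since $\lambda_1$ is strictly convex and $\lambda_1(0)=0$, the ratio $\lambda_1(p)/p$ is strictly increasing. Fix $p<2$ so close to $2$ that $\lambda_1(p)>\lambda_2(p)$. Then $\Lambda(p)/p<\Lambda(2)/2$ for small $\pi_1$, and so $p_*<2$.

Suppose it is negative. The function $\chi(y)=y^3/3-y^2/2$ decreases on $[0,1]$, and $\chi(y)+\chi(1-y)=-1/6$. Since $R_{22}\le1$ and $1-R_{22}\le L_{22}\le1$,
\[
\frac{\lambda_2(3)}3-\frac{\lambda_2(2)}2=\E\Big[\chi(L_{22})+\chi(R_{22})+\frac16\Big]\le0 .
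\]
By strict convexity, $\lambda_2(p)/p<\lambda_2(2)/2$ for $2<p<3$. Fix such a $p$ with $\lambda_2(p)>\lambda_1(p)$. Then $\Lambda(p)/p<\Lambda(2)/2$ for small $\pi_1$, and so $p_*>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $\a\le2$, \eqref{m2o} gives $\E\CY_t^{\a/2}\le C|k|^\a e^{\a ct}$. For the same reason, a square-integrable martingale satisfies $\E|M_t-M_0|^\a\le C\,\E\langle M\rangle_t^{\a/2}$; see \cite{LLP}. Suppose that $|y(s)|\le Ce^{-\nu s}$ with $0<\nu<-c$. Then \eqref{QV} with $T=1$ shows that the martingale \eqref{M} satisfies
\begin{equation}\label{La}
\E|M_t|^\a\le C|k|^\a\Big(e^{-\a\nu t}+\sum_{0\le l\le t}e^{-\a\nu l+\a c(t-l)}\Big)\le C|k|^\a e^{-\a\nu t}.
\end{equation}
Write $u(t)=e^{-\kappa t}\bar u+\tilde u(t)$, where $|\tilde u(t)|\le Ce^{-\kappa't}$ and $\kappa<\kappa'<-c$. Accordingly,
\[
e^{\kappa t}S_t=Y_t+e^{\kappa t}\tilde M_t+e^{\kappa t}(S_t-M_t),\qquad Y_t:=e^{\kappa t}\sum_{z\in\CN_t}K_z\cdot\bar u_{\tau_z},
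\]
where $M$ and $\tilde M$ are the martingales \eqref{M} for $u$ and $\tilde u$.

The process $Y$ is a martingale, and by \eqref{La} its $L^\a$ norm is at most $C|k|$. Since $\a>1$, it converges in $L^\a$ to a limit $Y_\infty$. The second term tends to $0$ in $L^\a$, again by \eqref{La}. So does the third, because $\E|S_t-M_t|^\a\le C\,\E\CY_t^{\a/2}$.

Hence $e^{\kappa t}V_i(t)$ is bounded in $L^\a$, and its characteristic function converges to $\E e^{\ii Y_\infty}$. This limit depends on the datum only through $\bar u$. The means converge by uniform integrability. Finally, $\vp(t+s,e^{\kappa t}k)$ solves \eqref{F} in the variables $(s,k)$. Letting $t\to\infty$ proves the last assertion.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{spec} and \ref{taub}}

\begin{proof}[Proof of Lemma \ref{spec}]
(i) We have $A(0)=(\om_{ij})$, so $\Lambda(0)>0$. By \eqref{LR}, the vector $A(2)(1/m_i)_i$ is non-positive and non-zero. Pairing it with $h^*(2)$ gives $\Lambda(2)<0$.

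With $\psi_i=\log h_i$, the eigenvalue equation reads
\[
\om_i+\Lambda(p)=\sum_j\om_{ij}\E\big[L^p+R^pe^{\psi_j-\psi_i}\big]>0 .
\]
Differentiating twice, we find that $\Lambda''$ equals
\[
\sum_j\om_{ij}\E\Big[L^p\log^2L+R^pe^{\psi_j-\psi_i}\big((\log R+\psi_j'-\psi_i')^2+\psi_j''-\psi_i''\big)\Big].
\]
Choosing an index $i$ that minimizes $\psi_i''(p)$ shows that $\Lambda''(p)>0$.

(ii) As in the scalar case \cite[Lemma 5.2]{BP}, the function $p\Lambda'-\Lambda$ is strictly increasing. So the derivative of $\Lambda(p)/p$ changes sign at most once. For $p\le1$ we have $L^p+R^p\ge1$, and hence $\Lambda(p)\ge0$. The spectral function is thus non-negative on $(0,1]$ and negative at $2$. By (i), its lower limit at infinity is non-negative. All the assertions follow.

(iii) Suppose that $(A(\zeta)-c\zeta)y=0$ with $y\ne0$, $\re\zeta=p$ and $\zeta\ne p$. Choose $i$ maximizing $|y_i|/h_i(p)$, and normalize so that the maximum is $1$. Since $R$ has a density, $|\E R^\zeta|<\E R^p$. Therefore
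\[
(\om_i+cp)h_i(p)\le|\om_i+c\zeta|\,|y_i|<\sum_j\om_{ij}\E\big[L^ph_i(p)+R^ph_j(p)\big]=(\om_i+cp)h_i(p),
\]
which is absurd. Formula \eqref{res} is the expansion of the resolvent at a simple eigenvalue.
\end{proof}

\begin{proof}[Proof of Lemma \ref{taub}]
We use the following case of Delange's theorem \cite{De}. Let $\mathcal A\ge0$ be non-decreasing on $[0,\infty)$, and let $\int_0^\infty e^{-sy}\mathcal A(y)\,dy$ converge for $\re s>1$. Suppose that this transform extends holomorphically to each point of $\re s=1$, except for a pole at $1$ with leading term $C_0(s-1)^{-m}$. Then $\mathcal A(y)\sim C_0y^{m-1}e^y/(m-1)!$.

Take $\mathcal A(y)=\int_1^{e^y}G(r)r^\beta dr$. Its Laplace transform is $s^{-1}\int_1^\infty G(r)r^{\beta-s}dr$, so the theorem applies. For $\lambda>1$ we obtain
\[
\int_X^{\lambda X}G(r)r^\beta dr\sim(\lambda-1)\frac{C_0}{(m-1)!}X(\log X)^{m-1}\qquad(X\to\infty).
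\]
Compare $G$ on $[X,\lambda X]$ with its values at the endpoints, using monotonicity or the uniform convergence theorem for regularly varying functions. Letting $\lambda\downarrow1$ gives the claim.
\end{proof}

\end{document}
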